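\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{problem}[dfn]{Problem}

\newcommand{\dC}{\mathcal{C}}
\newcommand{\dF}{\mathcal{F}}
\newcommand{\dG}{\mathcal{G}}
\newcommand{\dR}{\mathcal{R}}
\newcommand{\dis}{\operatorname{dis}}

\title{Largest Uniform Families with No Singleton Trace\\ and No Co-singleton Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1984, Frankl and Pach showed that, for fixed $k$, the largest $r$-uniform family with no $k$ disjointly representable members has size of order $r^{k-1}$. Equivalently, no trace of the family on a $k$-set contains all $k$ singletons. In 2005, Balogh, Keevash, and Sudakov forbade the $k$ co-singletons as well. They solved the resulting problem for $k=3$ and proved that for general $k$ the answer has order $r^{k-2}$, leaving the leading constant undetermined. In this paper, we find that constant for every $k\ge 4$. We prove that the maximum size is $\binom{r+k-2}{k-2}+O(r^{k-2-\gamma})$ for some $\gamma=\gamma(k)>0$, so one level of a product of $k-1$ chains is asymptotically optimal.
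\end{abstract}

\section{Introduction}

The set-pair inequality of Bollob\'as \cite{65Bo} is a basic tool for bounding the size of a set family in terms of the sizes of its members, with no reference to the ground set. Frankl and Pach \cite{84FP} used it to study the following forbidden trace.

Given sets $A_1,\ldots,A_k$ and elements $v_1,\ldots,v_k$, we say that they form a \emph{$k$-star} if $v_i\in A_j$ exactly when $i=j$, and a \emph{$k$-costar} if $v_i\in A_j$ exactly when $i\ne j$. The sets of a $k$-star are also called \emph{disjointly representable}, and the two configurations are also known as the $k$-singleton trace and the $k$-co-singleton trace. Frankl and Pach proved that an $r$-uniform family with no $k$-star has at most $\binom{r+k-1}{k-1}$ members, and that for fixed $k$ this is the right order of magnitude. F\"uredi and Tuza \cite{85FT} treated non-uniform families.

Stars and costars are two of the three unavoidable traces: Balogh and Bollob\'as \cite{05BB} showed that every sufficiently large family has a $k$-star, a $k$-costar, or a chain of length $k$ as a trace. They are also studied in learning theory, where they determine the star number of Hanneke and Yang \cite{15HY} up to a constant factor. See Hanneke and Shaeiri \cite{26HS} for recent progress on both topics.

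Let $h(r,k)$ be the maximum size of an $r$-uniform family with no $k$-star and no $k$-costar. For a lower bound, take $k-1$ disjoint linearly ordered sets of size $r$, and form all $r$-sets that meet each of them in an initial segment. Among any $k$ elements, two lie in the same ordered set, and every member containing the later one contains the earlier one. Hence this standard product construction has no $k$-star and no $k$-costar, and $h(r,k)\ge\binom{r+k-2}{k-2}$.

Balogh, Keevash, and Sudakov \cite{05BKS} determined $h(r,3)$ and proved that $h(r,k)=\Theta(r^{k-2})$ for fixed $k$. Thus forbidding costars lowers the Frankl--Pach exponent by one. To our knowledge, the asymptotic value of $h(r,k)$ has not been known for any $k\ge4$. We determine it for all such $k$.

\begin{thm}\label{thm: main}
For every integer $k\ge 4$ there exists $\gamma>0$ such that, as $r\to\infty$,
\[
\binom{r+k-2}{k-2}\le h(r,k)\le \binom{r+k-2}{k-2}+O(r^{k-2-\gamma}).
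\]
\end{thm}

We introduce some notation before outlining the proof. Throughout, $k\ge4$ is fixed, $s:=k-1$, and $r$ is sufficiently large. Implicit constants depend only on $k$. We let $\dF$ be an $r$-uniform family with no $k$-star and no $k$-costar, and put $V:=\bigcup\dF$. For $A\in\dG\subseteq\dF$, a \emph{$\dG$-certificate} of $A$ is a set $Y\subseteq V\setminus A$ that meets every other member of $\dG$. Since $\dF$ is uniform, $V\setminus A$ is one. For each $A\in\dF$ we fix an inclusion-minimal $\dF$-certificate $Y_A$.

Frankl and Pach observed that $|Y_A|\le s$. In a random ordering of $V$, the events that $Y_A$ precedes $A$ are pairwise disjoint, as in Katona's proof \cite{74Ka} of the set-pair inequality, and this gives $|\dF|\le\binom{r+s}{s}$. To reach $\binom{r+s-1}{s-1}$, we must drop one element from each certificate and still keep the events disjoint. We let the dropped element depend on the ordering. The proof has three parts:
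\begin{itemize}
\item We divide $\dF$ into a small number of clusters of nearly equal sets, and write $\dF=\dF^1\cup\dF^2$. Here $\dF^1$ is negligible, and for $A\in\dF^2$ the certificate $Y_A$ has size $s$ and remains minimal within the cluster of $A$.
\item We show that if $A\in\dF^2$ avoids all but one element of $Y_D$, where $D\in\dF^2$, then $Y_A$ almost always has an element that lies neither in $Y_D$ nor in any member of the cluster of $D$.
\item We use the ordering to choose a single reference member $D$, and drop such an element from $Y_A$. Two members chosen by the same ordering would then produce a $k$-star.
\end{itemize}

The first two parts are carried out in Section 2, see Lemmas~\ref{lem: partition} and \ref{lem: bad}. The third is the subject of Section 3. In Section 4, we deduce Theorem~\ref{thm: main}, give a bound that is uniform in $k$, and state two problems.

\section{Construction of $\dF^1$ and the bad triples}

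We begin with the direct consequences of the two forbidden traces.

\begin{lem}\label{lem: basic}
Let $\dG$ be a nonempty subfamily of $\dF$. Then
\begin{itemize}
\item[(i)] $\bigcup\dG$ is the union of at most $s$ members of $\dG$, and $\bigcap\dG$ is the intersection of at most $s$ members of $\dG$,
\item[(ii)] every minimal $\dG$-certificate has at most $s$ elements, and
\item[(iii)] for every $R\subseteq V$, at most $s$ members of $\dG$ have a $\dG$-certificate of the form $R\cup\{y\}$.
\end{itemize}
\end{lem}

\begin{proof}
In a minimal subfamily with the same union as $\dG$, each member has an element that lies in no other member, so the subfamily forms a star. Likewise, a minimal subfamily with the same intersection forms a costar if it has at least two members. This proves (i).

If $Y$ is a minimal $\dG$-certificate, then for each $y\in Y$ some member meets $Y$ exactly in $\{y\}$. These members form a $|Y|$-star, so (ii) holds.

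For (iii), let $A_1,\ldots,A_m$ be distinct members with $\dG$-certificates $R\cup\{y_1\},\ldots,R\cup\{y_m\}$. All of them avoid $R$. Hence $y_i\in A_j$ exactly when $i\ne j$, and $m\le s$.
\end{proof}

In particular, $|V|\le sr$ and $|\dF|=O(r^{s-1})$. Let $\gamma>0$ be a constant, sufficiently small in terms of $k$, and set
\[
\delta:=r^{-\gamma}\qquad\text{and}\qquad \varepsilon:=\delta^{k}.
\]
For $\dC\subseteq\dF$, let $\dis(\dC):=\bigcup\dC\setminus\bigcap\dC$ be the set of elements on which the members of $\dC$ disagree. The next lemma combines Dudley's sampling argument \cite{78Du} with the fact that a bound on stars and costars controls the region of disagreement (compare \cite{15HY}). We use the Sauer--Shelah lemma \cite{72Sa,72Sh}: a family that shatters no $(s+1)$-set has at most $(m+1)^s$ traces on any set of at most $m$ elements.

\begin{lem}\label{lem: clusters}
The family $\dF$ can be partitioned into at most $\delta^{-k^2}$ subfamilies $\dC$, each satisfying $|\dis(\dC)|\le\varepsilon r$.
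\end{lem}

\begin{proof}
Choose $m$ elements of $V$ independently and uniformly. If $|A\triangle B|>\varepsilon r/(2s)$, then all of them miss $A\triangle B$ with probability at most $\exp(-\varepsilon m/(2s^2))$. There are $O(r^{2s-2})$ pairs of members. So for some $m=O(\varepsilon^{-1}\ln r)$, there is a set $S$ of at most $m$ elements that meets every such $A\triangle B$.

Partition $\dF$ according to traces on $S$. A shattered $k$-set would give a $k$-star, so there are at most $(m+1)^s\le\delta^{-k^2}$ parts. Let $\dC$ be a part and let $A\in\dC$. By (i) of Lemma~\ref{lem: basic}, $\dis(\dC)$ is covered by at most $2s$ sets $A\triangle B$ with $B\in\dC$. Each has size at most $\varepsilon r/(2s)$.
\end{proof}

Fix such a partition. We call its parts \emph{clusters} and write $\dC(A)$ for the cluster containing $A$. Let $\dF^1$ consist of those $A\in\dF$ that have a $\dC(A)$-certificate of size at most $s-1$, and let $\dF^2:=\dF\setminus\dF^1$.

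\begin{lem}\label{lem: partition}
The partition $\dF=\dF^1\cup\dF^2$ has the following properties:
\begin{itemize}
\item[(i)] $|\dF^1|=O(\delta r^{s-1})$;
\item[(ii)] if $A\in\dF^2$, then $|Y_A|=s$, and for each $y\in Y_A$ some member of $\dC(A)$ meets $Y_A$ exactly in $\{y\}$;
\item[(iii)] if $S\subseteq V$ and $|S|\le s-1$, then $O(r^{s-1-|S|})$ members $A\in\dF^2$ satisfy $S\subseteq Y_A$.
\end{itemize}
\end{lem}

\begin{proof}
By (iii) of Lemma~\ref{lem: basic}, each cluster contains $O(r^{s-2})$ members of $\dF^1$. This gives (i), provided that $\gamma(k^2+1)\le1$. For $A\in\dF^2$, the set $Y_A$ is a $\dC(A)$-certificate of size at most $s$, and no smaller set is one. This gives (ii). For (iii), extend $S$ to an $(s-1)$-subset of $Y_A$, which can be done in $O(r^{s-1-|S|})$ ways, and apply (iii) of Lemma~\ref{lem: basic} to $\dF$.
\end{proof}

We can now describe the exceptional situations that the argument in Section 3 must avoid.

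\begin{dfn}\label{dfn: bad}
A \emph{triple of type $j$} is a triple $(A,D,R)$ such that $A,D\in\dF^2$ are distinct, $R\in\binom{Y_D}{s-1}$, $A\cap R=\emptyset$, and $|Y_A\cap R|=j$. It is \emph{bad} if
\[
Y_A\setminus R\subseteq\bigcup\dC(D).
\]
\end{dfn}

By (iii) of Lemma~\ref{lem: partition}, there are $O(r^{2s-2-j})$ triples of type $j$. The main lemma of this section saves a factor of $\delta$ for the bad ones.

\begin{lem}\label{lem: bad}
For $0\le j\le s-1$, the number of bad triples of type $j$ is $O(\delta r^{2s-2-j})$.
\end{lem}

To prove it, we will find product structures among the certificates, using two classical results. The first is due to Erd\H{o}s \cite{64Er}. For the second, see \cite[Section 5.1]{90GRS}.

\begin{lem}[Erd\H{o}s]\label{lem: box}
For all positive integers $m,T$ there exists $\beta>0$ such that, for large $n$, every subset of $[n]^m$ of size at least $n^{m-\beta}$ contains a product of $m$ sets of size $T$.
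\end{lem}

\begin{lem}[Product Ramsey Theorem]\label{lem: ramsey}
For all positive integers $m,c,t$ there exists $T$ such that, for every $c$-coloring of $\binom{[T]}{2}^m$, there are $t$-sets $U_1,\ldots,U_m\subseteq[T]$ for which $\binom{U_1}{2}\times\cdots\times\binom{U_m}{2}$ is monochromatic.
\end{lem}

An \emph{array of side $t$} is a map $X:[t]^{s-1}\to\dF^2$, together with injections $x_1,\ldots,x_{s-1}:[t]\to V$ and a map $x_s:[t]^{s-1}\to V$, such that
\[
Y_{X(w)}=\{x_1(w_1),\ldots,x_{s-1}(w_{s-1}),x_s(w)\}\qquad\text{for all } w\in[t]^{s-1}.
\]
For $l\in[s]$, the values of $x_l$ are the \emph{$l$-th elements} of $X$. The array is \emph{homogeneous} if, for each $l\in[s]$, whether the $l$-th element of $Y_{X(w)}$ belongs to $X(w')$ depends only on the signs (in $\{-,0,+\}$) of the coordinates of $w'-w$. Coordinate $l\in[s-1]$ is \emph{increasing} if
\begin{itemize}
\item $x_l(a)\in X(w)$ exactly when $a<w_l$, and
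\item for $w,w'$ that differ only in coordinate $l$, we have $x_s(w)\in X(w')$ exactly when $w'_l<w_l$.
\end{itemize}
It is \emph{decreasing} if the same holds with both inequalities reversed. Reversing the order of $[t]$ in a coordinate interchanges the two notions. We write $e_l$ for the $l$-th unit vector.

\begin{lem}\label{lem: monotone}
In a homogeneous array of side $t\ge sk$, every coordinate is increasing or decreasing.
\end{lem}

\begin{proof}
Fix $l\in[s-1]$. Comparing $w$ with the point obtained from it by changing $w_l$ to $a$, we see that whether $x_l(a)\in X(w)$ depends only on the sign of $w_l-a$.

Consider a line in direction $l$, with members $X_1,\ldots,X_t$. Their certificates have the form $Y_{X_a}=S\cup\{x_l(a),y_a\}$, where $S$ is fixed and $y_a$ is the $s$-th element. If $x_l(a)\in X_b$ for all $a\ne b$, then we have a $t$-costar. Suppose that $x_l(a)\notin X_b$ for all $a,b$. Then $y_a\in X_b$ whenever $X_a\ne X_b$. Since $x_l$ is injective, each member occurs at most $s$ times on the line. So there are $k$ distinct members on it, and they form a $k$-costar.

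Hence, after reversing the coordinate if necessary, $x_l(a)\in X_b$ exactly when $a<b$. For $a<b$, the member $X_a$ differs from $X_b$ and avoids $S\cup\{x_l(b)\}$, so $y_b\in X_a$. If also $y_a\in X_b$ for some $a<b$, then this holds for all $a<b$, and we again have a $t$-costar. Therefore the coordinate is increasing.
\end{proof}

The next lemma shows that two arrays which share one coordinate, and are otherwise constant on each other's elements, order that coordinate in the same way. Joining the patterns of two subfamilies under such a constancy condition is also a step in \cite{26HS}.

\begin{lem}\label{lem: same order}
Let $X,Z$ be arrays of side $7$ in which every coordinate is increasing or decreasing, and let $i\in[s-1]$ satisfy $x_i=z_i$. Suppose that, for each $l\in[s]\setminus\{i\}$, either every member of $Z$ contains all the $l$-th elements of $X$, or every member of $Z$ avoids all of them. Suppose that the same holds with $X$ and $Z$ interchanged. Then coordinate $i$ is increasing in both arrays or decreasing in both.
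\end{lem}

\begin{proof}
Suppose that coordinate $i$ is increasing in $X$ and decreasing in $Z$. Put $p:=x_i(3)$ and $q:=x_i(5)$. We may assume that the other coordinates of $X$ are increasing. Below, $l$ ranges over $[s-1]\setminus\{i\}$.

For $w=(2,\ldots,2)$, match
\[
x_l(2)\text{ with }X(w+e_l),\qquad x_s(w)\text{ with }X(w-e_i),\qquad p\text{ with }X(w+2e_i).
\]
This is an $s$-star, and all of its members avoid $q$. For $w=(6,\ldots,6)$, match
\[
x_l(5)\text{ with }X(w-e_l),\qquad x_s(w)\text{ with }X(w),\qquad q\text{ with }X(w-2e_i).
\]
This is an $s$-costar, and all of its members contain $p$.

Reversing coordinate $i$ interchanges $p$ and $q$. So $Z$ has an $s$-star that uses $q$ and whose members avoid $p$. It also has an $s$-costar that uses $p$ and whose members contain $q$.

Call an index in $[s]\setminus\{i\}$ of one array \emph{inner} if the corresponding elements lie in all members of the other array, and \emph{outer} otherwise. The two arrays have $2(s-1)$ such indices in total. If at least $s-1$ are outer, then take, from the two stars, the elements with outer indices together with $p$ and $q$. With their matched members, they form a star of size at least $s+1=k$. Otherwise at least $s-1$ indices are inner, and the two costars combine in the same way into a costar of size at least $k$. Both cases are impossible.
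\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: bad}]
All counts in this proof use (iii) of Lemma~\ref{lem: partition}.

First consider the bad triples with $Y_A\setminus R\not\subseteq D$. Since $D$ meets $Y_A$ and avoids $R$, such a triple has $|Y_A\setminus R|\ge2$, that is, $j\le s-2$. Moreover, some $y\in Y_A\setminus R$ lies in $\dis(\dC(D))$. Choosing $(D,R)$, then $Y_A\cap R$, then $y$, and then $A$, we see that there are
\[
O(r^{s-1}\cdot\varepsilon r\cdot r^{s-2-j})=O(\delta r^{2s-2-j})
\]
of these triples.

It remains to rule out the existence of more than $\delta r^{2s-2-j}$ triples of type $j$ with
\begin{equation}\label{eq: inside}
Y_A\setminus R\subseteq D.
\end{equation}
Suppose that there are this many. We find a $k$-costar in three steps.

\medskip
\noindent\emph{Step 1. Adding auxiliary members.}
Let $c>0$ be a small constant, and call $v\in V$ \emph{light} if it lies in $Y_B$ for fewer than $c\delta r^{s-2}$ members $B\in\dF^2$. Choosing $v$, then $A$, and then $(D,R)$, we see that $O(c\delta r^{2s-2-j})$ triples have a light element $v$ in $Y_A\cap R$. We fix $c$ so that discarding these leaves at least half of our triples.

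For each remaining triple, fix enumerations $Y_A=\{a_1,\ldots,a_s\}$ and $Y_D=\{d_1,\ldots,d_s\}$ with
\[
R=\{d_1,\ldots,d_{s-1}\}\qquad\text{and}\qquad a_i=d_i\ \text{ for } i\in[j].
\]
For every $i\in[j]$, choose any $B_i\in\dF^2$ with $a_i\in Y_{B_i}$, and fix an enumeration $Y_{B_i}=\{b_{i,1},\ldots,b_{i,s}\}$ with $b_{i,i}=a_i$. We call the result a \emph{configuration}. There are $\Omega(\delta^s r^m)$ configurations, where
\[
m:=2s-2-j+j(s-2).
\]

We keep only the configurations in which, for all $i\in[j]$ and $X\in\{A,D\}$,
\begin{equation}\label{eq: stable}
(Y_X\setminus\{a_i\})\cap\dis(\dC(B_i))=\emptyset
\qquad\text{and}\qquad
(Y_{B_i}\setminus\{a_i\})\cap\dis(\dC(X))=\emptyset.
\end{equation}
To count the failures of the first condition, choose in turn $B_i$ and $a_i$, the offending element, the member $X$, the other member of $\{A,D\}$, and the remaining auxiliary members. Since $s\ge3$, this gives
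\[
O\big(r^{s-1}\cdot\varepsilon r\cdot r^{s-3}\cdot r^{s-1-j}\cdot r^{(j-1)(s-2)}\big)=O(\varepsilon r^m).
\]
For the second condition, choose the triple, the offending element, $B_i$, and the remaining auxiliary members. This gives the same bound. As $\varepsilon=\delta^{s+1}$, we retain $\Omega(\delta^s r^m)$ configurations.

\medskip
\noindent\emph{Step 2. Finding arrays.}
For each $(s-1)$-set $S$, list the at most $s$ members $X\in\dF^2$ with $S\subseteq Y_X$. The \emph{position} of a member in a configuration is its place in the list for the first $s-1$ elements of its certificate. By the pigeonhole principle, $\Omega(\delta^{s+k^3}r^m)$ configurations agree on all of the following:
\begin{itemize}
\item the clusters and the positions of the $j+2\le k$ members $A,D,B_1,\ldots,B_j$;
\item the truth values of $a_l\in B_i$, $d_l\in B_i$, $b_{i,l}\in A$, and $b_{i,l}\in D$, for $i\in[j]$ and $l\in[s]$.
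\end{itemize}
Each of these configurations is determined by the vector in $V^m$ with entries
\[
a_1,\ldots,a_{s-1},\qquad d_{j+1},\ldots,d_{s-1},\qquad b_{i,l}\quad(i\in[j],\ l\in[s-1]\setminus\{i\}).
\]

Let $T$ be sufficiently large in terms of $k$, and let $\beta$ be given by Lemma~\ref{lem: box}. We may assume that $\gamma(s+k^3)<\beta$. Then these vectors contain a product of $m$ sets of size $T$, which we identify with $[T]^m$. Because the positions are fixed, each of $A,D,B_1,\ldots,B_j$ depends only on the $s-1$ coordinates that record its own certificate. So each of them is an array of side $T$.

Color each choice of a pair in every coordinate as follows: for each of our arrays and any two points $w,w'$ in the product of these pairs, record which elements of the certificate at $w$ belong to the member at $w'$. Apply Lemma~\ref{lem: ramsey} with $t=sk+1$, and delete the largest value in every coordinate. All the arrays are now homogeneous, since a coordinate in which $w$ and $w'$ agree can always be regarded as the smaller value of a pair. By Lemma~\ref{lem: monotone}, all their coordinates are increasing or decreasing. Restrict each coordinate to seven values.

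Let $i\in[j]$ and $X\in\{A,D\}$. Each array lies within one cluster. Hence \eqref{eq: stable} and the fixed truth values show that $X$ and $B_i$ satisfy the hypotheses of Lemma~\ref{lem: same order}. Thus $A$ and $D$ both order coordinate $i$ in the same way as $B_i$. After reversing some coordinates, we may assume that all coordinates of $A$ are increasing, and that so are the first $j$ coordinates of $D$.

\medskip
\noindent\emph{Step 3. Finding the costar.}
Let $w=(2,\ldots,2)\in[7]^m$, and let $(A_0,D_0,R_0)$ be the triple at $w$. Let $y$ and $y'$ be the last elements of $Y_{A_0}$ and $Y_{D_0}$, respectively. For $l\in[s-1]$, put $u_l:=a_l(1)$ and $A_l:=A(w-e_l)$.

Since the coordinates of $A$ are increasing, the elements $u_1,\ldots,u_{s-1},y$ and the members $A_1,\ldots,A_{s-1},A_0$ form an $s$-costar. We show that $y'$ and $D_0$ extend it.

We have $y\in D_0$ by \eqref{eq: inside}. If $l\le j$, then $u_l\in D_0$ because coordinate $l$ of $D$ is increasing. If $l>j$, then the triple at $w-e_l$ is $(A_l,D_0,R_0)$, so $u_l\in D_0$ by \eqref{eq: inside}. In particular, $D_0$ differs from all of $A_0,\ldots,A_{s-1}$.

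Next, each of $A_0,\ldots,A_{s-1}$ avoids $R_0$. For $A_0$, and for $A_l$ with $l>j$, this is part of Definition~\ref{dfn: bad}. For $1\le l\le j$, the triple at $w-e_l$ shows that $A_l$ avoids $R_0\setminus\{a_l(2)\}$, and $a_l(2)\notin A_l$ because coordinate $l$ is increasing.

Since $R_0\cup\{y'\}=Y_{D_0}$, all of $A_0,\ldots,A_{s-1}$ contain $y'$, whereas $D_0$ does not. We have obtained a $k$-costar, a contradiction.
\end{proof}

\section{Mapping orderings to $\dF^2$}

In this section we assign at most one member of $\dF^2$ to each ordering of $V$, and show that a typical member is assigned to enough orderings to yield the following bound.

\begin{lem}\label{lem: F2}
We have $|\dF^2|\le(1+O(\delta))\binom{r+s-1}{s-1}$.
\end{lem}

For $x\in V$, let $\dR_x$ be the set of pairs $(D,R)$ with $D\in\dF^2$ and $R\in\binom{Y_D}{s-1}$ such that $R\cup\{x\}$ meets every member of $\dF$.

\begin{lem}\label{lem: leader exists}
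If $A\in\dF^2$ and $x\in A$, then $(A,R)\in\dR_x$ for some $R$.
\end{lem}

\begin{proof}
Otherwise, for each $y\in Y_A$ some member $B_y$ avoids $(Y_A\setminus\{y\})\cup\{x\}$. Since $x\in A$, we have $B_y\ne A$, and hence $y\in B_y$. Then the members $B_y$ and $A$ form a $k$-star on $Y_A\cup\{x\}$.
\end{proof}

Fix a linear order on each $\dR_x$.

\begin{dfn}\label{dfn: select}
Let $x\in V$ and $W\subseteq V\setminus\{x\}$. The \emph{leader} of $(x,W)$ is the first pair $(D,R)\in\dR_x$ with $R\subseteq W$, if there is one. We say that $(x,W)$ \emph{selects} $A\in\dF^2$ if it has a leader $(D,R)$ and
\begin{itemize}
\item[(i)] $A\cap W=\emptyset$,
\item[(ii)] $Y_A\setminus W$ consists of a single element $y$, and
\item[(iii)] $A=D$ or $y\notin\bigcup\dC(D)$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem: unique}
Given an ordering of $V$, let $W_x$ denote the set of elements preceding $x$. There is at most one pair $(x,A)$ such that $(x,W_x)$ selects $A$.
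\end{lem}

\begin{proof}
Suppose that $(x,W_x)$ selects $A$, and let $(D,R)$ be its leader. Then $W_x\cup\{x\}$ meets every member of $\dF$, whereas $W_x$ misses $A$. This determines $x$.

Suppose that $(x,W_x)$ also selects $B\ne A$. Write $Y_A\setminus W_x=\{y\}$ and $Y_B\setminus W_x=\{y'\}$. Both members avoid $W_x$, so
\[
y\in B\setminus A\qquad\text{and}\qquad y'\in A\setminus B.
\]
If $A=D$, then $y'\in D$, which violates (iii) for $B$. So $A\ne D$, and by symmetry $B\ne D$. Hence no member of $\dC(D)$ contains $y$ or $y'$.

By (ii) of Lemma~\ref{lem: partition}, for each $z\in R$ there is $C_z\in\dC(D)$ with $C_z\cap R=\{z\}$. Since $A$ and $B$ avoid $R$, the members $C_z$ for $z\in R$, together with $B$ and $A$, form a $k$-star on $R\cup\{y,y'\}$. This is a contradiction.
\end{proof}

For $A\in\dF^2$, let $N_j(A)$ be the number of bad triples of type $j$ whose first entry is $A$.

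\begin{lem}\label{lem: probability}
Let $A\in\dF^2$, $x\in A$, and $0<p<1$. Let $W$ contain each element of $V\setminus\{x\}$ independently with probability $p$. Then $(x,W)$ selects $A$ with probability at least
\[
p^{s-1}(1-p)^r\Big(1-\sum_{j=0}^{s-1}N_j(A)\,p^{s-1-j}\Big).
\]
\end{lem}

\begin{proof}
First reveal $Z:=W\setminus(A\cup Y_A)$. By Lemma~\ref{lem: leader exists}, $(x,Z\cup Y_A)$ has a leader $(D,R)$. Note that $A\cap R=\emptyset$. A given triple $(A,D,R)$ of type $j$ can arise in this way only if $R\setminus Y_A\subseteq Z$, which has probability $p^{s-1-j}$. Thus, with probability at least $1-\sum_jN_j(A)p^{s-1-j}$, either $D=A$ or $(A,D,R)$ is a triple that is not bad.

Fix such a set $Z$. We can choose $y\in Y_A\setminus R$ so that $D=A$ or $y\notin\bigcup\dC(D)$. Since $|A\setminus\{x\}|=r-1$, we have
\[
W=Z\cup(Y_A\setminus\{y\})
\]
with conditional probability $p^{s-1}(1-p)^r$. In this event $R\subseteq W\subseteq Z\cup Y_A$. So $(D,R)$ is also the leader of $(x,W)$, and $(x,W)$ selects $A$.
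\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: F2}]
Order $V$ by independent uniform labels from $[0,1]$. Given that $x$ has label $p$, the set $W_x$ has the distribution of $W$ in Lemma~\ref{lem: probability}. Summing over $A\in\dF^2$ and the $r$ elements $x\in A$, we obtain from Lemmas~\ref{lem: unique} and \ref{lem: probability} that
\[
1\ge|\dF^2|\cdot r\int_0^1p^{s-1}(1-p)^r\,dp-\sum_{j=0}^{s-1}\sum_{A\in\dF^2}N_j(A)\cdot r\int_0^1p^{2s-2-j}(1-p)^r\,dp.
\]
For every integer $q\ge0$,
\[
r\int_0^1p^q(1-p)^r\,dp=\frac{r\cdot q!\,r!}{(r+q+1)!}\le\frac{q!}{r^q}.
\]
By Lemma~\ref{lem: bad}, the double sum is therefore $O(\delta)$. Evaluating the first integral gives
\[
|\dF^2|\cdot\frac{r}{r+s}\binom{r+s-1}{s-1}^{-1}\le1+O(\delta).
\]
The lemma follows, as $1/r\le\delta$.
\end{proof}

\section{Conclusion}

We now combine the bounds on the two parts of $\dF$.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
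The lower bound was verified in Section 1. For the upper bound, let $\dF$ be an $r$-uniform family with no $k$-star and no $k$-costar. By (i) of Lemma~\ref{lem: partition} and Lemma~\ref{lem: F2},
\begin{align*}
|\dF|&=|\dF^1|+|\dF^2|\\
&\le O(\delta r^{s-1})+(1+O(\delta))\binom{r+s-1}{s-1}\\
&=\binom{r+k-2}{k-2}+O(r^{k-2-\gamma}).\qedhere
\end{align*}
\end{proof}

Because of Lemmas~\ref{lem: box} and \ref{lem: ramsey}, this argument needs $r$ to be very large compared with $k$. The reasoning behind Lemma~\ref{lem: basic} has no such restriction, and it shows that the product construction is close to optimal whenever $r\ge k$.

\begin{corollary}\label{cor: uniform}
There is an absolute constant $C$ such that $h(r,k)\le C\sqrt{k}\,\binom{r+k-2}{k-2}$ for all $r\ge k\ge4$.
\end{corollary}

\begin{proof}
Let $W$ contain each element of $V$ independently with probability $p$. Call $A\in\dF$ \emph{exposed} if $A\cap W=\emptyset$ and $|Y_A\setminus W|\le1$. As in (iii) of Lemma~\ref{lem: basic}, any two or more exposed members form a costar, so at most $s$ members are exposed. Since $|Y_A|\le s$, each member is exposed with probability at least $sp^{s-1}(1-p)^{r+1}$. Hence
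\[
|\dF|\le p^{-(s-1)}(1-p)^{-(r+1)}.
\]
For $p=(s-1)/(r+s)$, Stirling's formula bounds the right-hand side by an absolute constant times $\sqrt{s}\,\binom{r+s}{s-1}$. Finally, $\binom{r+s}{s-1}\le2\binom{r+s-1}{s-1}$ for $r\ge k$.
\end{proof}

Theorem~\ref{thm: main} does not give the exact value of $h(r,k)$. Some condition on $r$ is needed for the product construction to be optimal. For example, the $4$-cycle has no $3$-star and no $3$-costar, so $h(2,3)\ge4>\binom31$.

\begin{problem}
Is $h(r,k)=\binom{r+k-2}{k-2}$ for every $k\ge4$ and all sufficiently large $r$?
\end{problem}

One may also allow larger costars, which interpolates between our problem and that of Frankl and Pach. The proof of Corollary~\ref{cor: uniform} shows that, for fixed $\ell>k$, an $r$-uniform family with no $k$-star and no $\ell$-costar still has $O(r^{k-2})$ members. However, Lemma~\ref{lem: bad} relies on the two forbidden configurations having the same size.

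\begin{problem}
For fixed $\ell>k\ge3$, determine asymptotically the maximum size of an $r$-uniform family with no $k$-star and no $\ell$-costar.
\end{problem}

\begin{thebibliography}{99}

\bibitem{65Bo} B. Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{84FP} P. Frankl and J. Pach. On disjointly representable sets. \emph{Combinatorica}, 4:39--45, 1984.

\bibitem{85FT} Z. F\"uredi and Zs. Tuza. Hypergraphs without a large star. \emph{Discrete Math.}, 55:317--321, 1985.

\bibitem{05BB} J. Balogh and B. Bollob\'as. Unavoidable traces of set systems. \emph{Combinatorica}, 25:633--643, 2005.

\bibitem{15HY} S. Hanneke and L. Yang. Minimax analysis of active learning. \emph{J. Mach. Learn. Res.}, 16:3487--3602, 2015.

\bibitem{26HS} S. Hanneke and A. Shaeiri. Shattering, stars, and thresholds. arXiv:2612.37345, 2026.

\bibitem{05BKS} J. Balogh, P. Keevash, and B. Sudakov. Disjoint representability of sets and their complements. \emph{J. Combin. Theory Ser. B}, 95:12--28, 2005.

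\bibitem{74Ka} G. O. H. Katona. Solution of a problem of A. Ehrenfeucht and J. Mycielski. \emph{J. Combin. Theory Ser. A}, 17:265--266, 1974.

\bibitem{78Du} R. M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.}, 6:899--929, 1978.

\bibitem{72Sa} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{72Sh} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{64Er} P. Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{90GRS} R. L. Graham, B. L. Rothschild, and J. H. Spencer. \emph{Ramsey Theory}, second edition. Wiley, 1990.

\end{thebibliography}

\end{document}
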